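\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Replacement and normal abelian subgroups]{A replacement theorem and Glauberman's problem on normal abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $P$ be a finite $p$-group. Glauberman asked for which $n$ the existence of an abelian, or elementary abelian, subgroup of order $p^n$ in $P$ forces the existence of a normal one (Kourovka Notebook, Problem 21.51). We first prove, for $p\geq 5$, a replacement theorem for non-normal abelian subgroups of order at most $p^{(p+7)/2}$, which preserves the order and does not increase the exponent. We then combine it with earlier results and examples to answer the question for every prime. For odd $p$, each of the two assertions holds exactly when $n\leq (p+7)/2$. For $p=2$, the first holds exactly when $n\leq 5$ and the second exactly when $n=1$.
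\end{abstract}

\maketitle

\section{Introduction}

All groups in this article are finite. For a prime $p$ and a positive integer $n$, consider the following two statements.
\begin{itemize}[leftmargin=5em]
\item[$\mathsf A(p,n)$:] \textit{Every $p$-group with an abelian subgroup of order $p^n$ has a normal abelian subgroup of order $p^n$.}
\item[$\mathsf E(p,n)$:] \textit{Every $p$-group with an elementary abelian subgroup of order $p^n$ has a normal elementary abelian subgroup of order $p^n$.}
\end{itemize}
Alperin \cite{Alp} showed in 1965 that $\mathsf A(p,n)$ can fail. Problem 21.51 of the Kourovka Notebook \cite{KN}, posed by Glauberman, asks for which $n$ these statements are true.

Konvisser and Jonah \cite[Theorems 4.1 and 5.5]{KJ} proved both of them for $p$ odd and $n\leq 5$. Alperin and Glauberman \cite{AG} treated primes which are large compared with $n$, by taking limits of families of abelian subrings of a Lie ring. The best general bound so far is the following one from \cite{Gla08}.

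\begin{theorem*}[Glauberman]
$\mathsf A(p,n)$ and $\mathsf E(p,n)$ hold when $n<(p+2)/2$.
\end{theorem*}

In the opposite direction, there are the examples of \cite[Theorem 14.4]{Ber} for $p=5$ and of \cite{Gla10} for $p\geq 7$.

\begin{theorem*}[Berkovich, Glauberman]
$\mathsf A(p,n)$ and $\mathsf E(p,n)$ fail when $p\geq 5$ and $n=(p+9)/2$.
\end{theorem*}

Very recently, Gong, Chen and Li \cite{GCL} proved $\mathsf A(5,6)$ and $\mathsf E(5,6)$, which finishes the prime $5$. The problem remained open for every $p\geq 7$.

Our approach is modelled on K{\i}zmaz's extension \cite[Theorem A]{Kiz} of the replacement theorems of Thompson \cite{Tho}, Glauberman \cite{Gla68} and Isaacs \cite{Isa}. There an abelian subgroup $A$ of a $p$-group $P$ of odd order, which need not have maximal order, is exchanged for an abelian subgroup of $N_P(A)\cap A^P$. The new subgroup has the same order and no larger exponent, and it meets a suitable subgroup of class at most $2$ in more elements. A step of this kind can be iterated, and it handles abelian and elementary abelian subgroups at once. We show that for small $A$ such a step is available as long as $A$ is not normal, provided that progress is measured against a chief series, in the spirit of \cite{AG}.

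\begin{definition*}
Fix a chief series $1=P_0<P_1<\dots<P_r=P$ of a $p$-group $P$. For subgroups $A$ and $B$ of the same order, write $A\prec B$ if there is a $j$ such that $|A\cap P_j|<|B\cap P_j|$ and $|A\cap P_i|\leq |B\cap P_i|$ for all $i>j$.
\end{definition*}

This is a lexicographic comparison, so $\prec$ is a strict partial order. Our first main result is as follows.

\begin{theorem}\label{A}
Let $p\geq 5$ be a prime, $P$ be a $p$-group with a fixed chief series, and $A$ be an abelian subgroup of $P$ of order at most $p^{(p+7)/2}$. If $A$ is not normal in $P$, then $P$ has an abelian subgroup $A^*$ such that
\begin{enumerate}[label=(\alph*)]
\item $|A^*|=|A|$,
\item $A\prec A^*$,
\item $A^*\leq N_P(A)\cap A^P$,
\item $\exp(A^*)$ divides $\exp(A)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{B}
Let $p\geq 5$ be a prime and $A$ be an abelian subgroup of order at most $p^{(p+7)/2}$ in a $p$-group $P$. Then $A^P$ contains an abelian normal subgroup of $P$ which has order $|A|$ and exponent dividing $\exp(A)$.
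\end{corollary}

\begin{proof}[\textbf{Proof}]
Among the abelian subgroups of $A^P$ of order $|A|$ and exponent dividing $\exp(A)$, choose one which is maximal under $\prec$. It is normal in $P$ by Theorem \ref{A}.
\end{proof}

The second main result answers Glauberman's question.

\begin{theorem}\label{C}
Let $p$ be a prime and $n$ be a positive integer.
\begin{enumerate}[label=(\alph*)]
\item If $p$ is odd, then each of $\mathsf A(p,n)$ and $\mathsf E(p,n)$ holds if and only if $n\leq (p+7)/2$.
\item $\mathsf A(2,n)$ holds if and only if $n\leq 5$, and $\mathsf E(2,n)$ holds if and only if $n=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The new content of Theorem \ref{C} is the affirmative answer for all $p\geq 7$ throughout the range between the two theorems quoted above. For $p=5$ we obtain another proof of the main theorem of \cite{GCL}. The short arguments for $p=2$ and $p=3$ are included to make the answer complete, and we claim no priority for them.
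\end{remark}

\begin{corollary}
Let $p$ be an odd prime and $k\leq (p+5)/2$ be a positive integer. If all normal abelian subgroups of a $p$-group $P$ have rank at most $k$, then so do all abelian subgroups of $P$.
\end{corollary}

\begin{proof}[\textbf{Proof}]
An abelian subgroup of larger rank contains an elementary abelian subgroup of order $p^{k+1}$. Now apply $\mathsf E(p,k+1)$.
\end{proof}

To prove Theorem \ref{A}, we interpolate $p$ conjugates of $A$ by a polynomial family. As in \cite{AG}, the limit of the family is abelian if certain commutators have degree less than $p$. The work lies in showing that a larger degree produces a different replacement for $A$. For this we use a filtration in which conjugation has weight $1$ and the elements of $A$ have weight $2$. The main observation is that this filtration skips at most one weight, and that everything beyond the skipped weight is central.

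\section{The proof of Theorem \ref{A}}

Throughout this section $p=2h+1\geq 5$. Thus $(p+7)/2=h+4\leq 2h+2=p+1$. We shall see at the end of the section that a counterexample to Theorem \ref{A} gives a Lie ring of the following kind.

\begin{hypothesis}\label{hyp}
$L$ is a Lie ring of $p$-power order, $\alpha$ is an automorphism of $L$, and $\Delta=\alpha-1$. There are additive subgroups $0=X_0\leq X_1\leq\dots\leq X_r=L$ with
$$|X_j:X_{j-1}|\leq p\quad\text{and}\quad \Delta X_j+[X_j,L]\leq X_{j-1}.$$
Moreover, $A$ is an abelian ideal with $\alpha A\neq A$ and $L=\sum_{i\geq 0}\alpha^iA=\sum_{i\geq 0}\Delta^iA$. Writing $Z$ for the centre of $L$ and $I$ for the ideal generated by $\Delta L$, we have:
\begin{enumerate}[label=(H\arabic*)]
\item $C_L(A)=A$.
\item Every abelian subring of $I+Z$ has order at most $p^{h+3}$.
\item If $e\in X_j$ centralizes $A\cap X_j$, then $|[e,A]|\neq p$.
\end{enumerate}
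\end{hypothesis}

We assume Hypothesis \ref{hyp} in all the lemmas of this section. The letters $a,b,c$ denote elements of $A$, and $\ad b$ is the map $y\mapsto [y,b]$. Integers prime to $p$ act invertibly on $L$, and
\begin{equation}\label{leibniz}
\Delta[y,z]=[\Delta y,z]+[y,\Delta z]+[\Delta y,\Delta z]\qquad (y,z\in L).
\end{equation}
We shall often use the following fact.
\begin{itemize}
\item[$(\dagger)$] If $A/B$ is cyclic, then an alternating biadditive map on $A\times A$ which vanishes on $A\times B$ is zero.
\end{itemize}

\begin{definition}
Let $d$ be the largest value of $i+j$ for which $[\Delta^iL,\Delta^jL]\neq 0$. Equivalently, $d$ is the largest value of $i+j$ for which $[\Delta^iA,\Delta^jA]\neq0$. Put
$$\omega(a,b)=\sum_{i=1}^{p-1}\frac{[\Delta^ia,\Delta^{p-i}b]}{i!\,(p-i)!}.$$
We call $\alpha$ \textbf{tame} if $d\leq p$ and $\omega(a,b)=0$ for all $a,b\in A$.
\end{definition}

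Note that $\omega$ is alternating, and that $\alpha$ is tame if $d<p$. The first lemma is a version of the limit construction of \cite{AG}.

\begin{lemma}\label{limit}
If $\alpha$ is tame, then $L$ has an abelian subring $A^*$ of order $|A|$ such that $|A^*\cap X_j|\geq |A\cap X_j|$ for all $j$, with strict inequality for some $j$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\alpha(t)=\sum_{i=0}^{p-1}\binom ti\Delta^i$ act on $L[t]$. As $\Delta$ is nilpotent, $\alpha(t)$ is invertible, and there is a constant $\kappa$ such that $\alpha(t)$ and its inverse raise degrees by at most $\kappa$.

For an additive subgroup $B$ of $L$, let $M_i$ be the group of elements of $\alpha(t)B[t]$ of degree at most $i$, and let $B_i$ be the group of their coefficients of $t^i$. Multiplication by $t$ shows that $B_i\leq B_{i+1}$. Put $B^*=\bigcup_iB_i$. We have $|M_i|=|B_0|\cdots|B_i|$ and $|B|^{i+1-\kappa}\leq |M_i|\leq |B|^{i+1+\kappa}$. Letting $i$ grow, we get $|B^*|=|B|$. In particular $|A^*|=|A|$, and the required inequalities follow from $(A\cap X_j)^*\leq A^*\cap X_j$.

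The polynomial $[\alpha(t)a,\alpha(t)b]$ has degree at most $p$, and its coefficient of $t^p$ is $\omega(a,b)=0$. It vanishes at $t=0,1,\dots,p-1$, where $\alpha(t)=\alpha^t$. The corresponding Vandermonde determinant is prime to $p$, so the polynomial is zero. Hence $\alpha(t)A[t]$ is abelian. Taking leading coefficients, we see that $A^*$ is abelian.

Finally, take $j$ minimal such that $A\cap X_j$ is not $\alpha$-invariant, and put $B=A\cap X_{j-1}$. Pick $a\in A\cap X_j$ with $\Delta a\notin B$, and let $i\leq p-1$ be maximal with $\Delta^ia\notin B$. Since $B[t]=\alpha(t)B[t]$, the polynomial $\sum_{v\leq i}\binom tv\Delta^va$ lies in $\alpha(t)A[t]$. Thus $A^*\cap X_{j-1}$ contains both $B$ and $\Delta^ia$.
\end{proof}

Our aim is now to show that $\alpha$ is tame, possibly after a small modification.

\begin{definition}
A \textbf{word} is an expression $T_k\cdots T_1a$, where $k\geq 0$, $a\in A$, and each $T_i$ is either $\Delta$ or $\ad b$ for some $b\in A$. Its \textbf{length} is $k+1$. Its \textbf{weight} is obtained by counting $1$ for each $\Delta$, and $2$ for the initial letter $a$ and for each $\ad b$. Let $E_i$ and $F_i$ be the additive subgroups of $L$ generated by the words of length at least $i$ and of weight at least $i$, respectively.
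\end{definition}

Words of length greater than $r$ are zero. Let $\lambda$ and $\Lambda$ be maximal with $E_\lambda\neq 0$ and $F_\Lambda\neq 0$. We have $E_1=F_2=L$, and
$$[E_i,E_j]\leq E_{i+j},\qquad [F_i,F_j]\leq F_{i+j}.$$
Indeed, $\ad(\Delta y)=(\Delta\circ\ad y-\ad y\circ\Delta)\alpha^{-1}$, and $\ad[y,b]$ is, up to sign, the commutator of $\ad y$ and $\ad b$. So by induction on a word $y$, the map $\ad y$ raises the two filtrations by at least the length and the weight of $y$, respectively. It follows that $d+4\leq\Lambda$ and, since $[A,A]=0$, that $E_2=F_3=I$.

\begin{lemma}\label{length}
We have $E_i>E_{i+1}$ for $1\leq i\leq\lambda$, and $\lambda\leq p+4$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Since $E_{i+1}=\Delta E_i+[E_i,A]$, the equality $E_i=E_{i+1}$ forces $E_i=0$. The subring $E_{\lfloor\lambda/2\rfloor+1}$ is abelian. If $\lambda$ is even, it stays abelian when we adjoin any one element of $E_{\lambda/2}$. For $\lambda\geq 3$ this gives an abelian subring of $I$ of order at least $p^{\lfloor\lambda/2\rfloor+1}$. Hence $\lfloor\lambda/2\rfloor\leq h+2$ by (H2).
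\end{proof}

Let $\Gamma=\bigoplus_i\Gamma_i$ be the graded Lie ring with $\Gamma_i=F_i/F_{i+1}$. By \eqref{leibniz}, $\Delta$ induces a derivation $D$ of $\Gamma$ of degree $1$. In formulas in $\Gamma$, the elements $a,b,c$ of $A$ stand for their images in $\Gamma_2$. Thus
\begin{equation}\label{gen}
\Gamma_i=D\Gamma_{i-1}+[\Gamma_{i-2},A]\qquad (i\geq 3).
\end{equation}
The images of the subgroups $A\cap F_i$ in $\Gamma_i$ span an abelian ideal $\widehat A$ of $\Gamma$. We identify $\Gamma_\Lambda$ with $F_\Lambda$. If $\Lambda\geq p+4$, then the construction in the last proof, applied to the $F_i$, gives
\begin{equation}\label{count}
\varepsilon+\sum_{i>\Lambda/2}\log_p|\Gamma_i|\leq h+3,
\end{equation}
where $\varepsilon=1$ if $\Lambda$ is even and $\Gamma_{\Lambda/2}\neq 0$, and $\varepsilon=0$ otherwise.

We call an integer $x$ a \textbf{gap} if $2<x<\Lambda$ and $\Gamma_x=0$. In that case $\Gamma_{x+1}=[\Gamma_{x-1},A]\neq 0$ by \eqref{gen}, and in particular $x\geq 4$. Since $D$ is a derivation, we have
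\begin{equation}\label{parts}
[y,D^jb]=\sum_{v=0}^j(-1)^v\binom jv D^{j-v}[D^vy,b]\qquad (y\in\Gamma).
\end{equation}
Suppose that $x$ is a gap, $k,i\geq 0$ and $y\in\Gamma_{x-1-k}$. For $j=k+i$, the computation of every term of \eqref{parts} with $v\neq k$ passes through $\Gamma_x=0$. Therefore
\begin{equation}\label{jump}
[y,D^{k+i}b]=(-1)^k\binom{k+i}{k}D^i[D^ky,b].
\end{equation}

\begin{lemma}\label{gap}
Let $x$ be a gap. Then
\begin{enumerate}[label=(\alph*)]
\item $[D^ia,D^jb]=0$ whenever $i+j+4>x+1$,
\item $F_x\leq Z$ and $\Gamma_{x+1+i}=D^i\Gamma_{x+1}$ for all $i\geq 0$.
\end{enumerate}
In particular, there is at most one gap.
\end{lemma}

\begin{proof}[\textbf{Proof}]
$(a)$ Put $k=x-3$. By \eqref{parts}, $[D^ia,D^jb]$ is a combination of the elements $D^u[D^va,b]$ with $u+v=i+j>k$, and these vanish unless $v=k$. So it suffices to show that $D[D^ka,b]=0$ for all $a,b$.

Suppose that $D[D^ka,b]\neq 0$. Then $k+3\leq\lambda\leq p+4$. As $D^{k+1}b\in\Gamma_x=0$, formula \eqref{jump} gives $(k+1)D[D^ka,b]=0$. Hence $k=p-1$, $x=p+2$ and $p+2\leq\lambda\leq p+4$.

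For $u+v=p-2$ we have $[D^uA,D^vA]\leq\Gamma_x=0$. Applying $D$, we find that the nonzero map $(a,b)\mapsto[D^{p-1}a,b]$ equals $(a,b)\mapsto(-1)^h[D^ha,D^hb]$, and so it is alternating. By $(\dagger)$, $D^{p-1}A$ is not cyclic. Thus $D^iA\leq\Gamma_{i+2}$ has order at least $p^2$ for every $i\leq p-1$.

Consider the abelian subring constructed in the proof of Lemma \ref{length}. It contains $E_{p+1}$, which lies in $F_{p+2}$ and has order at least $p^{\lambda-p}$. It also contains $\Delta^iA$ for the $h-1$ values $h+2\leq i\leq p-1$. If $\lambda=p+2$, it contains $\Delta^{h+1}A$ as well. If $\lambda=p+3$, we take the adjoined element to be $\Delta^{h+1}a$ with $D^{h+1}a\neq 0$. Counting along the filtration $(F_i)$, we see that in all three cases the logarithm of its order is at least
$$(\lambda-p)+2(h-1)+(p+4-\lambda)=2h+2.$$
This contradicts (H2).

$(b)$ Take a word of weight $j>x$ with nonzero image in $\Gamma_j$. None of its initial segments has weight $x$. So it has an initial segment
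$$z=\Delta^i[\Delta^kw,b],$$
where $\Delta^kw$ has weight $x-1$, the word $w$ is the initial letter or ends with an operator $\ad c$, and $z$ is either the whole word or is followed by an operator of this type. Note that $w\in A$, since $A$ is an ideal.

We claim that the image of $z$ lies in $\widehat A$. If $p\nmid\binom{k+i}{k}$, this follows from \eqref{jump}. Otherwise $i\geq 1$ and $k+i\geq p$. By $(a)$, $w$ is not the initial letter, so its length is at least $3$. Then $z$ has length at least $p+4$. It centralizes $A$ by Lemma \ref{length}, and so $z\in A$ by (H1). This proves the claim.

Since $\widehat A$ is abelian, $z$ is the whole word. Hence $\Gamma_{x+1+i}=D^i\Gamma_{x+1}\leq\widehat A$ for all $i\geq 0$. Thus $F_j=(A\cap F_j)+F_{j+1}$ for all $j\geq x$, and so $F_x\leq A$. Being $\alpha$-invariant, $F_x$ centralizes every $\alpha^iA$, which gives $F_x\leq Z$. Lastly, $(b)$ shows that there is no gap larger than a given one.
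\end{proof}

\begin{lemma}\label{last}
If $\Lambda-1$ is a gap, then $|F_\Lambda|>p$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
We have $\Lambda\geq 5$ and $F_\Lambda=[F_{\Lambda-2},A]$. Take $j$ minimal such that some $a\in A\cap X_j$ does not centralize $F_{\Lambda-2}$. Then $[a,y]\neq 0$ for some $y\in\Gamma_{\Lambda-2}$. On $\Gamma$, the map $\ad y$ is a combination of products of $D$ and operators $\ad b$, of total degree $\Lambda-2$. Hence some word of weight $\Lambda$ with initial letter $a$ is nonzero. As $\Gamma_{\Lambda-1}=0$, this word has the form $[e,b]$, where $e$ has weight $\Lambda-2>2$. Then $e\in X_{j-1}$, and $e$ centralizes $A\cap X_{j-1}$ by the choice of $j$. Since $0\neq[e,A]\leq F_\Lambda$, the result follows from (H3).
\end{proof}

\begin{lemma}\label{small}
If $\Lambda\leq p+4$, then $\alpha$ is tame.
\end{lemma}

\begin{proof}[\textbf{Proof}]
As $d+4\leq\Lambda$, we may assume that $d=p$ and $\Lambda=p+4$. Then we have $[\Delta^ia,\Delta^{p-i}b]=[D^ia,D^{p-i}b]$ in $F_\Lambda=\Gamma_\Lambda$.

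Suppose first that there is a gap $x$. Since $d=p$, Lemma \ref{gap}$(a)$ gives $x=p+3$. So $[D^ia,D^jb]=0$ for $i+j=p-1$. Applying $D$, we get $[D^ia,D^{p-i}b]=(-1)^i[a,D^pb]$. Hence the terms $i$ and $p-i$ of $\omega(a,b)$ cancel, and $\alpha$ is tame.

Now suppose that there is no gap. By \eqref{count}, $|\Gamma_i|=p$ for $h+3\leq i\leq p+4$. Assume that $\omega\neq0$. The elements $b$ with $D^{h+1}b=0$ form a subgroup of index at most $p$ in $A$. By $(\dagger)$, we can choose $a,b$ with $D^{h+1}b=0$ and $\omega(a,b)\neq 0$. For $0\leq i\leq p-1$ put $z_i=[D^ia,b]\in\widehat A\cap\Gamma_{i+4}$. Then
$$D^{p-i}z_i=\sum_{j=0}^h\binom{p-i}{j}[D^{p-j}a,D^jb].$$
The right side is a nonzero polynomial in $i$ of degree at most $h$, with coefficients in $\Gamma_\Lambda\cong\F_p$. Hence at least $p-h=h+1$ of the $z_i$ are nonzero. Note that $z_0=0$.

If $i\in\{p-4,p-3\}$ and $z_i\neq 0$, then $z_i$ generates $\Gamma_{i+4}$, and so $z_{i+2}\in[\Gamma_{i+4},b]=0$. Thus at most two of $z_{p-4},\dots,z_{p-1}$ are nonzero. It follows that $\widehat A\cap\Gamma_j\neq 0$ for at least $h-1$ values of $j$ with $5\leq j\leq p-1$. Since $|F_p|=p^5$, the subgroup $(A\cap F_5)+F_p$ of $I$ has order at least $p^{h+4}$. It is abelian because $F_p\leq F_5$ and $[F_5,F_p]=0$. This contradicts (H2).
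\end{proof}

Let $g\in A$. As $A$ is an abelian ideal, $1+\ad g$ is an automorphism of $L$ with inverse $1-\ad g$, and it leaves every ideal invariant. Put $\alpha_g=\alpha\circ(1+\ad g)$. The difference $\alpha_g-\alpha$ maps each $F_i$ into $F_{i+2}$. So the filtration defined by $\alpha_g$ is contained in $(F_i)$, and by symmetry the two are equal. Consequently, replacing $\alpha$ by $\alpha_g$ preserves Hypothesis \ref{hyp} and does not change $I$, $F_i$, $\Gamma$ or $D$.

\begin{lemma}\label{large}
If $\Lambda\geq p+5$, then $\alpha_g$ is tame for some $g\in A$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
The interval $[\Lambda/2,\Lambda]$ contains $\lfloor\Lambda/2\rfloor+1\geq h+4$ integers, and at most one of them is a gap. So \eqref{count} shows that there is a gap $x$, that $\Lambda\in\{p+5,p+6\}$, and that
$$|\Gamma_i|=p\qquad\text{for }\Lambda/2<i\leq\Lambda,\ i\neq x.$$
Put $m=\Lambda-x$, and choose $e\in F_{x-1}$ with $[e,A]\nleq F_{x+2}$. Since $F_x$ is central of order at least $p^m$, applying (H2) to $F_x+\langle e\rangle$ gives $m\leq h+2$. With Lemma \ref{last}, we obtain
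$$2\leq m\leq h+2<p,\qquad x-1\geq\Lambda/2.$$
By Lemma \ref{gap}$(b)$, the map $D:\Gamma_i\to\Gamma_{i+1}$ is bijective for $x<i<\Lambda$.

\medskip
\noindent\textit{Step 1. We may assume that $\Delta^m([L,L]\cap F_{x-1})=0$.}

As $[F_{x-1},L]\leq Z$, the Jacobi identity shows that $F_{x-1}$ centralizes $[L,L]$. Hence
$$Y=([L,L]\cap F_{x-1})+F_x+\langle e\rangle$$
is abelian. If $x-1>\Lambda/2$, then $|Y/F_x|=p$ because $|\Gamma_{x-1}|=p$. If $x-1=\Lambda/2$, then $m=h+2$, and $|Y/F_x|=p$ by (H2). So $Y=F_x+\langle e\rangle$.

Now $\Delta e\in F_x=F_{x+1}$, and $[e,A]$ maps onto $\Gamma_{x+1}$. Thus there is a $g\in A$ with $\Delta e+[e,g]\in F_{x+2}$. We replace $\alpha$ by $\alpha_g$. Then $\Delta Y\leq F_{x+2}$, and so $\Delta^mY\leq F_{\Lambda+1}=0$. We shall prove that this new $\alpha$ is tame.

\medskip
\noindent\textit{Step 2. We have $\Delta^m[\Delta^ia,\Delta^jb]=0$ whenever $i+j\geq p-m$.}

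By Step 1, it is enough to show that these commutators lie in $F_{x-1}$. This is clear if $\Lambda=p+5$. So let $\Lambda=p+6=2h+7$, in which case $x\geq h+5$.

The abelian subring $F_{h+4}$ has order $p^{h+3}$. By (H2), no element of $F_{h+3}\setminus F_{h+4}$ centralizes it. Hence the bracket embeds $\Gamma_{h+3}$ in $\Hom(\Gamma_{h+4},\Gamma_\Lambda)$. If $D^{h+2}a\neq 0$, this gives $[D^{h+1}a,D^{h+2}a]\neq 0$, contrary to Lemma \ref{gap}$(a)$. Therefore
\begin{equation}\label{middle}
|\Gamma_{h+3}|=p\qquad\text{and}\qquad D^{h+2}A=0.
\end{equation}
Note also that no nonzero element of $\Gamma_{x-1}$ centralizes $A$ in $\Gamma$. Put $f=x-5=p+1-m$. We claim that
\begin{equation}\label{claim}
[D^ia,D^jb]=0\qquad\text{for }i+j=f.
\end{equation}

Suppose first that $m=2$, so that $f=2h$. Put $\rho_i=\binom{2h}{i}[D^ia,D^{2h-i}b]\in\Gamma_{x-1}$. By \eqref{middle}, $\rho_i=0$ unless $|i-h|\leq 1$, and $D^{2h}A=0$. Applying \eqref{jump} to $y=[Da,b]$, with $k=2h-1$ and $i=1$, we get $D[D^{2h-1}y,c]=0$ for all $c$. Hence $D^{2h-1}y=0$. Thus
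$$\sum_i\rho_i=D^{2h}[a,b]=0\qquad\text{and}\qquad\sum_ii\rho_i=2h\,D^{2h-1}[Da,b]=0,$$
which gives $\rho_{h-1}=\rho_{h+1}=-\rho_h/2$. As a function of $(a,b)$, the element $\rho_h$ is alternating, and it now vanishes whenever $D^{h+1}b=0$. So $\rho_h=0$ by \eqref{middle} and $(\dagger)$, and \eqref{claim} follows.

Suppose next that $m\geq 3$, so that $f\leq p-2$. Let $s,t,u$ be indeterminates and write $a(s)=\sum_{i<p}s^iD^ia/i!$. Let $y_v$ be the homogeneous part of degree $f-v$ of $[a(s),b(t)]$. Its coefficients lie in $\Gamma_{x-1-v}$, so they are central when $v<0$. Also $y_f=[a,b]=0$. For $k=0,1,2$, formula \eqref{jump} shows that the part of degree $f+k$ of $[[a(s),b(t)],c(u)]$ is
$$\sum_{v=0}^{f-1}\frac{u^{v+k}}{(v+k)!}[y_v,D^{v+k}c]=\frac{u^k}{k!}D^kT,\qquad\text{where } T=\sum_{v=0}^{f-1}\frac{(-u)^v}{v!}[D^vy_v,c].$$
Here $v+k<p$ in every term. Let $T'$ and $T''$ be defined in the same way from $[[b(t),c(u)],a(s)]$ and $[[c(u),a(s)],b(t)]$. These three polynomials have coefficients in $\Gamma_{x+1}\cong\F_p$, on which $D^2$ is injective. So the Jacobi identity yields
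$$u^kT+s^kT'+t^kT''=0\qquad (k=0,1,2).$$
The determinant of this system is nonzero in $\F_p[s,t,u]$, and hence $T=0$. Putting $u=0$, we obtain $[y_0,c]=0$ for all $c$. Thus $y_0=0$, which proves \eqref{claim}.

We have $D\Gamma_{x-2}\neq 0$, for otherwise \eqref{gen} would give $\Gamma_{x-1}\leq\widehat A$ and $\Gamma_{x+1}=0$. Since $x-2\geq h+3$, the group $\Gamma_{x-2}$ has order $p$, and so $D$ is injective on it. By \eqref{claim}, it follows that $[D^ia,D^jb]=0$ for $i+j=f-1=p-m$. This means that $[\Delta^ia,\Delta^jb]\in F_{x-1}$ for $i+j=p-m$. For larger $i+j$ the inclusion is clear.

\medskip
\noindent\textit{Step 3. The automorphism $\alpha$ is tame.}

As $m\geq2$, Lemma \ref{gap}$(a)$ gives $d+4<\Lambda$. So we may assume that $d\in\{p,p+1\}$. Put
$$q_{a,b}(i)=(-1)^i[\Delta^ia,\Delta^{d-i}b]\qquad(0\leq i\leq d),$$
and note that $q_{b,a}(d-i)=\pm q_{a,b}(i)$. These elements lie in $F_{p+4}\leq F_x$ and are killed by $\Delta$. So they lie in $F_\Lambda\cong\F_p$. By \eqref{leibniz}, the definition of $d$, and Step 2,
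$$\sum_{v=0}^m(-1)^v\binom mv q_{a,b}(i+v)=(-1)^i\Delta^m[\Delta^ia,\Delta^{d-m-i}b]=0\qquad(0\leq i\leq d-m).$$
By Newton's interpolation formula, $q_{a,b}$ is given by a polynomial over $\F_p$ of degree less than $m$. We denote this polynomial by $q_{a,b}$ too.

For $0\leq i\leq d+1$, let $V_i$ be the subgroup of those $a\in A$ with $q_{a,b}(j)=0$ for all $b\in A$ and all $j$ such that $i\leq j\leq d$. These subgroups increase with $i$, and $V_{d+1}=A$. Let $k$ be minimal with $V_k=A$, and let $l$ be minimal with $|A:V_l|\leq p$. Some $q_{a,b}(i)$ with $i\geq d/2$ is nonzero, so $k\geq h+2$.

If $d=p$, then $k\leq p+1$. If $d=p+1$, then $k\leq p$. Indeed, in that case $\Lambda=p+6$, and \eqref{middle} gives $\Delta^{p+1}A\leq F_{p+4}\leq Z$. Hence $q_{a,b}(p+1)=0$ and $q_{a,b}(p)=q_{a,b}(0)=0$.

The kernel of the map $A\to(\Delta^iL+Z)/(\Delta^{i+1}L+Z)$ induced by $\Delta^i$ lies in $V_i$. So this quotient has order at least $p$ for $i<k$, and at least $p^2$ for $i<l$. If $d=p$, then $\Delta^{h+1}L+Z$ is abelian. If $d=p+1$, then $\Delta^{h+2}L+Z+\langle\Delta^{h+1}a\rangle$ is abelian, and here we choose $a\notin V_{h+1}$. Since $|Z|\geq p^m$, condition (H2) gives in both cases
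\begin{equation}\label{tails}
m+(k-h-1)+\max\{0,\ l-h-1-(d-p)\}\leq h+3.
\end{equation}

Suppose that $q_{a,b}\neq 0$ for some $a\in A$ and $b\in V_l$. This polynomial vanishes at the integers $i$ with $k\leq i\leq p-1$ and at those with $0\leq i\leq d-l$. So it vanishes at all integers $i$ with $k-p\leq i\leq d-l$. It cannot vanish at $m$ consecutive integers, and hence $m\geq p+d-k-l+2$. The left side of \eqref{tails} is then at least $2p-2h=2h+2$, a contradiction.

Thus $q_{a,b}=0$ whenever $a$ or $b$ lies in $V_l$. If $d=p$, then $\omega=0$ by $(\dagger)$, and $\alpha$ is tame.

Suppose finally that $d=p+1$. As $A/V_l$ is cyclic, $q_{a,a}\neq 0$ for some $a$. This polynomial vanishes at the $2p+2-2k$ integers $i$ with $k-p\leq i\leq d-k$, all of which lie in $[1-h,h]$. It also vanishes at $d/2=h+1$, which is congruent to $-h$ modulo $p$. Hence $m\geq 2p+4-2k$. Since $k\leq p$, the left side of \eqref{tails} is at least $2p+3-h-k\geq h+4$. This contradiction completes the proof.
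\end{proof}

We need the Lazard correspondence in the following form (see \cite[Chapter 10]{Khu}). A $p$-group $N$ of class less than $p$ carries a Lie ring structure $L$ on the same set, compatibly with quotients. The subgroups, normal subgroups and automorphisms of $N$ are the subrings, ideals and automorphisms of $L$. Two elements commute in $N$ if and only if they commute in $L$, and the order of an element of $N$ is its additive order in $L$.

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Suppose that there is no such $A^*$. As $N_P(A)<P$, we can choose $\sigma\in N_P(N_P(A))\setminus N_P(A)$ with $\sigma^p\in N_P(A)$. The subgroups $A_i=A^{\sigma^i}$, for $0\leq i\leq p-1$, are normal in $N_P(A)$. Put
$$N=A_0A_1\cdots A_{p-1},\qquad G=N\langle\sigma\rangle,\qquad C=\bigcap_iA_i,\qquad N_0=[N,G]C.$$
Then $N\leq N_P(A)\cap A^P$. Call a subgroup of $N$ \textit{admissible} if it is abelian of exponent dividing $\exp(A)$. We first observe the following.
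\begin{itemize}
\item[$(*)$] If $B$ is admissible and $BP_j<AP_j$ for some $j$, then $|B|<|A|$.
\end{itemize}
Otherwise, let $A^*\leq B$ have order $|A|$. Then $A^*P_i\leq AP_i$ for $i\geq j$, with strict inclusion for $i=j$. So $A\prec A^*$, contrary to our assumption.

Take $j$ minimal such that $\sigma$ normalizes $AP_j$. Then $j\geq 1$ and $NP_j=AP_j$. Suppose that $N_0P_j=NP_j$. Then $N=[N,G]C(N\cap P_j)$, and so $N=C(N\cap P_j)$ because $G$ is nilpotent. Hence $A=C(A\cap P_j)$, and $AP_{j-1}$ equals $CP_{j-1}$ or $CP_j$. This contradicts the choice of $j$. So $N_0P_j<AP_j$, and $(*)$ yields:
\begin{itemize}
\item[$(**)$] Every admissible subgroup of $N_0$ has order at most $p^{h+3}$.
\end{itemize}

Next we show that $N$ has class less than $p$. (A similar argument for $p=5$ appears in \cite[Section 3]{GCL}.) The group $\gamma_k(N)$ is generated by the left-normed commutators with $k$ entries from $\bigcup_iA_i$. Such a commutator lies in every $A_i$ from which an entry is taken, and it is trivial if two entries come from the same $A_i$. So $\gamma_{p+1}(N)=1$, and $\gamma_{p-1}(N)$ is an admissible subgroup of $N_0$. Suppose that $\gamma_p(N)\neq 1$. Then some element of $\gamma_{p-1}(N)$ centralizes all but exactly one of the $A_i$. Conjugating by powers of $\sigma$, we get $y_0,\dots,y_{p-1}\in\gamma_{p-1}(N)$ such that $y_i$ centralizes $A_k$ if and only if $k\neq i$. No $y_i$ lies in the subgroup generated by $\gamma_p(N)$ and the others. Thus $|\gamma_{p-1}(N)|\geq p^{p+1}$, contrary to $(**)$.

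Let $L$ be the Lie ring of $N$, let $\alpha$ be conjugation by $\sigma$, and put $X_j=N\cap P_j$. Then $L=\sum_i\alpha^iA$. So $\exp(N)=\exp(A)$, and every abelian subring of $L$ is admissible. The $X_j$ are $\alpha$-invariant ideals with factors of order at most $p$. The operators $\Delta$ and $\ad y$, for $y\in L$, are nilpotent and therefore vanish on these factors. We now verify (H1)--(H3).

Suppose that $e\in C_L(A)\setminus A$, and take $j$ minimal with $A\leq P_j$. Then $N\leq P_j$, so $B=(A+\langle e\rangle)\cap P_{j-1}$ has order at least $|A|$. But $BP_{j-1}=P_{j-1}<AP_{j-1}$, contrary to $(*)$. This proves (H1). It follows that $Z\leq C$. As $I\leq[N,G]$, we get (H2) from $(**)$. Suppose that $e\in X_j$ centralizes $A\cap X_j$ and that $|[e,A]|=p$. Then $e\notin A$, and $C_A(e)$ is a subgroup of index $p$ in $A$ containing $A\cap P_j$. So $B=C_A(e)+\langle e\rangle$ is abelian of order at least $|A|$, while $BP_j=C_A(e)P_j<AP_j$. This contradicts $(*)$ and proves (H3).

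Thus Hypothesis \ref{hyp} holds. By Lemmas \ref{small} and \ref{large}, we may replace $\alpha$ by some $\alpha_g$ so that it is tame. Lemma \ref{limit} now gives an admissible subgroup $A^*$ of order $|A|$ with $A\prec A^*$, and this contradiction proves the theorem.
\end{proof}

\section{The proof of Theorem \ref{C}}

It remains to deal with the primes $2$ and $3$. We use freely that a normal subgroup of a $p$-group $P$ contains a normal subgroup of $P$ of every order dividing its own.

\begin{lemma}\label{up}
If $\mathsf A(p,n)$ fails, then so does $\mathsf A(p,n+1)$. The same is true for $\mathsf E$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
If $P$ is a counterexample for $n$, then $P\times C_p$ is one for $n+1$. Indeed, a normal subgroup of order $p^{n+1}$ projects onto a normal subgroup of $P$ of order at least $p^n$.
\end{proof}

\begin{lemma}\label{two}
$\mathsf A(2,n)$ holds for $n\leq 5$.
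\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $P$ be a counterexample of least order. Then some maximal subgroup $M$ has a normal abelian subgroup $A$ of order $2^n$. Take $g\in P\setminus M$ and put $N=AA^g\unlhd P$. We have $N'\leq A\cap A^g\leq Z(N)$. Write $X=N/Z(N)$ additively, and let $U$ be the image of $A$. Then $X=U\oplus U^g$ and $|U||N'|\leq|A|\leq 32$. Commutation gives a nondegenerate alternating map $X\times X\to N'$. It suffices to find a $P$-invariant totally isotropic subgroup $W\leq X$ with $|W|\geq|U|$.

Suppose that $N'$ is cyclic, and let $W$ be maximal among the invariant totally isotropic subgroups. Then $W^\perp=W$, so $X/W$ embeds in $\Hom(W,N')$, and $|W|^2\geq|X|$. The case $|U|\leq 2$ is trivial. If $U\cong C_4$, we take $W=2X$. Since $X$ and $N'$ have the same exponent, in the remaining cases both are vector spaces over $\F_2$. Moreover, either $\dim X=4$ and $\dim N'\leq 3$, or $\dim X=6$ and $\dim N'=2$.

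In the first case, the totally isotropic planes correspond to the nonzero zeros of the Pl\"ucker quadratic form on the kernel of $\bigwedge^2X\to N'$. This kernel has dimension at least $3$. By the Chevalley--Warning theorem the number of such planes is odd, and so $P$ fixes one.

In the second case, the commutator map has two components $f_1,f_2$, which we choose so that $f_1$ is $P$-invariant. Suppose that $f_1$ is degenerate, and let $v\neq 0$ be a fixed vector in its radical. Then $\dim v^\perp\geq 5$. Take an invariant plane $W_0$ with $v\in W_0\leq v^\perp$. Then $\dim W_0^\perp\geq 3$, and any invariant $3$-space $W$ with $W_0<W\leq W_0^\perp$ will do.

So let $f_1$ be nondegenerate, and write $f_2(v,w)=f_1(Tv,w)$. The operator $T$ is self-adjoint, and each element of $P$ conjugates it to $T$ or $T+1$. Every subspace $\F_2[T]v$ is totally isotropic, because $f_1$ and $f_2$ are alternating. Let $W$ be maximal among the totally isotropic subspaces invariant under $P$ and $T$. If $\dim W<3$, there is a vector $v\notin W$ which is $f_1$-orthogonal to $W$ and fixed by $P$ modulo $W$. Then $W+\F_2[T]v$ contradicts the choice of $W$.
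\end{proof}

The first example below comes from the familiar action of triality. An example of order $2^9$, like the second, goes back to Alperin.

\begin{lemma}\label{examples}
For $p=3$ and $p=2$, there is a $p$-group which has an elementary abelian subgroup of order $p^6$ but no normal abelian subgroup of that order.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\beta,\delta_0,\delta_1,\delta_2$ be the simple roots of $D_4$, with $\beta$ at the central node. Let $N\leq D_4(3)$ be generated by the root subgroups of the positive roots other than $\beta$. Put $P=N\rtimes\langle\tau\rangle$, where $\tau$ is the graph automorphism of order $3$ (see \cite{Car}). The six positive roots involving $\delta_0$ give an elementary abelian subgroup of order $3^6$.

Sorting the roots by the sum of the coefficients of the $\delta_i$, we get a central series of $N$ whose factors $V,S,Z$ have dimensions $6,3,2$ over $\F_3$. By Chevalley's commutator formula, the commutator maps between these factors are given by the brackets of root vectors modulo $3$. Let $e_i$ and $e_\beta$ be the simple root vectors. Then $V$ has a basis consisting of the $e_i$ and the $f_i=[e_i,e_\beta]$, and $S$ has the basis $s_k=[e_i,f_j]=[e_j,f_i]$, where $\{i,j,k\}=\{0,1,2\}$. We have $[e_i,e_j]=[f_i,f_j]=[e_i,f_i]=0$. Also $[e_0,s_0]$ and $[f_0,s_0]$ form a basis of $Z$, while $[e_i,s_0]=[f_i,s_0]=0$ for $i\neq 0$. The automorphism $\tau$ permutes the indices cyclically.

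Suppose that $B\unlhd P$ is abelian of order $3^6$. Since $[N,B,B]=1$ and $(\tau-1)^2\neq 0$ on $V$, we have $B\leq N$. The image of $B$ in $V$ is nonzero, so it contains a $\tau$-fixed vector $v=\sum_i(\xi e_i+\eta f_i)\neq 0$. Now $[v,f_j]=\xi(s_i+s_k)$ and $[v,e_j]=-\eta(s_i+s_k)$. Hence $[v,V]=S$, and so $B$ covers $S$. But $[v,s_0]\neq 0$, a contradiction.

For $p=2$, let $N$ be the set of triples $(u,v,M)$, where $u,v$ are column vectors in $\F_2^2$ and $M$ is a $2\times2$ matrix over $\F_2$, with product
$$(u,v,M)(u',v',M')=(u+u',\,v+v',\,M+M'+u(v')^{T}).$$
The map $\tau:(u,v,M)\mapsto(v,u,M^T+vu^T)$ is an automorphism of order $2$. Put $P=N\rtimes\langle\tau\rangle$ and $Z=\{(0,0,M)\}$. The triples with $v=0$ form an elementary abelian subgroup of order $2^6$.

Suppose that $B\unlhd P$ is abelian of order $2^6$. If $B\nleq N$, then $B\cap Z$ consists of symmetric matrices and has order at most $8$. So in every case the image of $B\cap N$ in $N/Z$ contains a $\tau$-invariant plane. Such a plane is spanned by $(u,u)$ and $(v,v)$ with $u,v$ independent, or by $(u,v)$ and $(v,u)$ with $u\neq v$. The corresponding commutators are $uv^T+vu^T$ and $uu^T+vv^T$. Both are nonzero, a contradiction.
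\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
For $p\geq 5$, both statements hold for $n\leq(p+7)/2$ by Corollary \ref{B}. They fail for $n=(p+9)/2$ by the theorem of Berkovich and Glauberman. For $p=3$, both hold for $n\leq 5$ by \cite{KJ}, and both fail for $n=6$ by Lemma \ref{examples}.

The statement $\mathsf A(2,n)$ holds for $n\leq 5$ by Lemma \ref{two} and fails for $n=6$ by Lemma \ref{examples}. Finally, $\mathsf E(2,1)$ is trivial, and the dihedral group of order $16$ shows that $\mathsf E(2,2)$ fails. In each case, Lemma \ref{up} gives the failure for all larger $n$.
\end{proof}

\end{document}
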